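\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Boundary Hardy potentials: a short proof of the Pohozaev identity
and of exact controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the operator $A_\la=-\Delta-\la/|x|^2$, $\la\le N^2/4$, in a
smooth bounded subdomain of the half-space of $\rr^N$, $N\ge1$, whose boundary
passes through the origin. First, we give a short proof of Cazacu's Pohozaev
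identity on the whole domain of $A_\la$. On each sphere centered at the
singularity, the energy is the sum of two nonnegative quantities, and the
Pohozaev flux is proportional to their difference. This settles the critical
and subcritical values of $\la$ together.

Second, the same splitting gives exact boundary controllability of the
associated wave equation in any time $T>2\sup_\Omega|x|$, without compactness or
unique continuation. The observability constant is explicit and independent of
$\la$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Schr\"odinger operator $A_\la=-\Delta-\la/|x|^2$ in a
smooth bounded domain $\Omega\subset\rr^N$, $N\ge1$, with the pole $x=0$ on the
boundary $\Gamma$. Let $\nu$ be the outward unit normal, and set
\[
R=\sup_{x\in\Omega}|x|,\qquad \Gamma_0=\{x\in\Gamma: x\cdot\nu\ge0\}.
\]
Since $\Gamma$ is smooth and contains the origin,
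\begin{equation}\label{tangent}
|x\cdot\nu|\le C|x|^2\quad\text{on }\Gamma .
\end{equation}
Except in Theorem \ref{weighted}, we assume
\begin{equation}\label{C1}
\Omega\subset\{x_N>0\},\qquad \la\le N^2/4 .
\end{equation}
This is the case C1 of \cite{C}, and $N^2/4$ is the Hardy constant of the
half-space. The energy space $H_\la$ is the completion of $C_0^\infty(\Omega)$
for the norm
\[
\|u\|_{H_\la}^2=B_\la[u]:=\into\Big(|\n u|^2-\la\frac{u^2}{|x|^2}\Big)dx,
\]
and $D(A_\la)=\{u\in H_\la: A_\la u\in L^2(\Omega)\}$.

In this setting Cazacu \cite{C} (see also the announcement \cite{Cnote})
proved the Pohozaev identity
\begin{equation}\label{poho}
\frac12\int_\Gamma(x\cdot\nu)(\p_\nu u)^2d\sigma
=-\into A_\la u\,(x\cdot\n u)\,dx-\frac{N-2}{2}\|u\|_{H_\la}^2,
\qquad u\in D(A_\la).
\end{equation}
He deduced that the system
\begin{equation}\label{wave}
\begin{cases}
u_{tt}+A_\la u=0&\text{in }(0,T)\times\Omega,\\
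u=h&\text{on }(0,T)\times\Gamma_0,\\
u=0&\text{on }(0,T)\times(\Gamma\setminus\Gamma_0),\\
(u,u_t)(0)=(u_0,u_1)&\text{in }\Omega
\end{cases}
\end{equation}
is exactly controllable in $L^2(\Omega)\times H_\la'$ for $T>2R$. This extended
a theorem of Vancostenoble and Zuazua \cite{VZ}, in which the pole is interior
and $\la\le(N-2)^2/4$.

The difficulty lies at $\la=N^2/4$. There $|\n u|^2$ and $u^2/|x|^2$ need not
be integrable, so the errors made by cutting off the origin cannot be
estimated one at a time. In \cite{C}, identity \eqref{poho} is first proved for
$\la<N^2/4$. The critical case then uses a convergence lemma for
$\la\uparrow N^2/4$, pointwise bounds on solutions obtained from barriers,
rescaled gradient estimates, and an approximation of $A_\la u$ by smooth
functions. Observability requires in addition a sharp weighted Hardy
inequality, a compactness--uniqueness argument and Holmgren's theorem.

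We replace these steps by one observation. Split the energy on the sphere
$|x|=r$ into the radial part $a(r)$ and the angular part $b(r)$ defined in
\eqref{ab}. The first is the integral of a square. The second is nonnegative by
the Poincar\'e inequality on a hemisphere. Moreover,
\[
\int_0^R(a+b)\,dr\le\|u\|_{H_\la}^2,
\qquad
\text{Pohozaev flux through }\{|x|=r\}=\frac r2\,(a-b).
\]
The cut-off error is therefore bounded by the tail of a convergent integral,
and \eqref{poho} follows. The radial part alone also controls the multiplier
for the wave equation, with no lower order term to be removed afterwards. This
gives
\begin{equation}\label{obsineq}
(T-2R)\big(\|v_0\|_{H_\la}^2+\|v_1\|_{L^2(\Omega)}^2\big)
\le\int_0^T\!\!\int_{\Gamma_0}(x\cdot\nu)(\p_\nu v)^2d\sigma dt
\end{equation}
for the uncontrolled solution $v$ with data $(v_0,v_1)$. Apart from integration
by parts and basic Hilbert space theory, these proofs use only the $H^2$
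regularity of the Dirichlet Laplacian.

The tools themselves are classical. Our splitting is the Emden--Fowler form of
the Hardy functional, written in the original variables. The closest use of it
that we know is by Felli and Ferrero \cite{FF}, who derive an Almgren
monotonicity formula on the cylinder for a critical interior pole; see also
\cite{FM}, and \cite{VZo} for the meaning of the critical norm. The multiplier
in the trace estimate and the cut-off functions are those of \cite{C}. The
treatment of the wave multiplier follows Komornik \cite{K} and \cite{VZ}, and
the passage to controllability is the Hilbert Uniqueness Method of Lions
\cite{L}. What we add is the sphere-by-sphere comparison of flux and energy at
a boundary pole, and the use of the radial energy in place of the full weighted
gradient.

The weighted Hardy inequalities of \cite[Theorems 1.1, 1.2]{C} are thus no
longer needed for control. They too follow from the splitting, and we include
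them for completeness.

\begin{Th}\label{weighted}
Let $\Omega$ be any smooth bounded domain with $0\in\Gamma$, and let $\eps>0$.
There is $C=C(\Omega,\eps)$ such that
\[
\into|x|^\eps|\n v|^2dx\le R^\eps B_{N^2/4}[v]+C\into v^2dx,
\qquad v\in C_0^\infty(\Omega).
\]
\end{Th}

Section \ref{s2} proves the trace estimate and the Pohozaev identity
\cite[Theorems 2.1, 2.2]{C}. Section \ref{s3} proves hidden regularity,
observability for $T>2R$, and controllability \cite[Theorems 3.2--3.4]{C}.
Section \ref{s4} lists two questions, and the Appendix proves Theorem
\ref{weighted}. We do not revisit the applications to semilinear and
Schr\"odinger equations given in \cite{C}.

\section{Pohozaev identity for $A_\la$}\label{s2}

\subsection{Functional framework}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Omega)$. Constants implied by $\lesssim$ depend only on $\Omega$.
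Integrals over $\Gamma$ omit the origin, and ``away from the origin'' means on
$\Omega\cap\{|x|>\rho\}$ for every $\rho>0$. Put
\[
r=|x|,\qquad k=\frac{N-2}{2},\qquad Mu=x\cdot\n u+ku,\qquad
S_r=\Omega\cap\{|x|=r\}.
\]
Let $u_r$ and $\n_\tau u$ be the radial and spherical components of $\n u$. If
$N=1$, then $S_r$ is a point and $\n_\tau u=0$. The radial and angular energies
of $u$ are
\begin{equation}\label{ab}
a_u(r)=\int_{S_r}\frac{(Mu)^2}{r^2}\,d\sigma,\qquad
b_u(r)=\int_{S_r}\Big(|\n_\tau u|^2-(\la-k^2)\frac{u^2}{r^2}\Big)d\sigma .
\end{equation}
Since $\dv(x/r^2)=2k/r^2$, we have
\begin{equation}\label{div}
\dv\Big(\frac{u^2}{r^2}\,x\Big)=\frac{2u\,Mu}{r^2}.
\end{equation}
Hence, for $u\in C_0^\infty(\Omega)$ and $\chi\in C^1((0,R])$,
\begin{equation}\label{ibp}
2\into\chi(r)\frac{u\,Mu}{r^2}\,dx=-\into\chi'(r)\frac{u^2}{r}\,dx .
\end{equation}
The two integrands in \eqref{ab} add up to
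$|\n u|^2-\la u^2/r^2+2k\,uMu/r^2$. So \eqref{ibp} gives
\begin{equation}\label{split}
\int_0^R\chi\,(a_u+b_u)\,dr
=\into\chi\Big(|\n u|^2-\la\frac{u^2}{r^2}\Big)dx-k\into\chi'\frac{u^2}{r}\,dx .
\end{equation}
These identities do not use \eqref{C1}.

\subsection{Main results}

\begin{Th}[Trace regularity]\label{trace}
Assume \eqref{C1}. Every $u\in D(A_\la)$ satisfies
\[
\int_\Gamma|x|^2(\p_\nu u)^2d\sigma\lesssim\|u\|_{H_\la}^2+\|A_\la u\|^2 .
\]
\end{Th}

\begin{Th}[Pohozaev identity]\label{thpoho}
Assume \eqref{C1}. For every $u\in D(A_\la)$, the integrals in \eqref{poho}
converge absolutely and \eqref{poho} holds. Equivalently,
\begin{equation}\label{pohoM}
\frac12\int_\Gamma(x\cdot\nu)(\p_\nu u)^2d\sigma=-(A_\la u,Mu).
\end{equation}
\end{Th}

We need two elementary lemmas, proved in Subsection \ref{lemmas}.

\begin{lema}\label{energy}
Assume \eqref{C1}. The form $B_\la$ is positive definite on
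$C_0^\infty(\Omega)$, and $H_\la$ embeds in $L^2(\Omega)$. Every $u\in H_\la$
is $H^1$ away from the origin, vanishes on $\Gamma\setminus\{0\}$, and
satisfies
\begin{gather}
a_u\ge0,\quad b_u\ge0\quad\text{a.e.},\qquad
\int_0^R(a_u+b_u)\,dr\le\|u\|_{H_\la}^2,\label{E1}\\
\into\Big(r|\n u|^2+(1+|\la|)\frac{u^2}{r}\Big)dx\lesssim\|u\|_{H_\la}^2.
\label{E2}
\end{gather}
\end{lema}

\begin{lema}\label{gauss}
Let $J$ be a vector field which is $W^{1,1}$ away from the origin, and let
$F(r)=\int_{S_r}J\cdot\frac xr\,d\sigma$ be its flux. Suppose that
$\dv J\in L^1(\Omega)$, that $F(r)/r\in L^1(0,R)$, and that $J\cdot\nu$ is
nonnegative or integrable on $\Gamma$. Then
$\int_\Gamma J\cdot\nu\,d\sigma=\into\dv J\,dx$.
\end{lema}

Let $u\in D(A_\la)$. By density of test functions,
$(u,w)_{H_\la}=(A_\la u,w)$ for all $w\in H_\la$. Thus $A_\la$ is the positive
self-adjoint operator with form domain $H_\la$, and the choice $w=u$ shows that
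\eqref{poho} and \eqref{pohoM} are equivalent. If
$\zeta\in C^\infty(\overline\Omega)$ vanishes near $0$, then
$\zeta u\in H_0^1(\Omega)$ and $\Delta(\zeta u)\in L^2(\Omega)$, so
$\zeta u\in H^2(\Omega)$. Hence $u$ is $H^2$ away from the origin, and
$\n u=(\p_\nu u)\nu$ on $\Gamma\setminus\{0\}$. In particular, the two
quadratic fields used below are $W^{1,1}$ away from the origin.

\subsection{Proofs of Theorems \ref{trace} and \ref{thpoho}}

\begin{proof}[Proof of Theorem \ref{trace}]
Extend $\nu$ to a field $n\in C^1(\overline\Omega)^N$, and set
\[
q=r^2n,\qquad J=2(q\cdot\n u)\n u-|\n u|^2q+\la u^2n .
\]
Then $J\cdot\nu=r^2(\p_\nu u)^2\ge0$ on $\Gamma$, and
$\dv J=-2A_\la u\,(q\cdot\n u)+G$, where
\[
G=2\sum_{i,j}\p_iq_j\,\p_iu\,\p_ju-|\n u|^2\dv q+\la u^2\dv n .
\]
Since $|q|\lesssim r^2$ and $|Dq|\lesssim r$, we have
$|G|+|J|/r\lesssim r|\n u|^2+|\la|u^2/r$. By \eqref{E2} this is integrable, and
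also $\|q\cdot\n u\|\lesssim\|u\|_{H_\la}$. Lemma \ref{gauss} therefore gives
\begin{equation}\label{rellich}
\int_\Gamma r^2(\p_\nu u)^2d\sigma
\le-2(A_\la u,q\cdot\n u)+C(\Omega)\|u\|_{H_\la}^2 .
\end{equation}
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpoho}]
Take the usual Pohozaev field
\[
J=Mu\,\n u-\frac12\Big(|\n u|^2-\la\frac{u^2}{r^2}\Big)x .
\]
From $\n(Mu)\cdot\n u=\frac12\dv(|\n u|^2x)$ and \eqref{div} we get
$\dv J=-A_\la u\,Mu$, which is integrable by \eqref{E2}. On $\Gamma$ we have
$J\cdot\nu=\frac12(x\cdot\nu)(\p_\nu u)^2$, which is integrable by
\eqref{tangent} and Theorem \ref{trace}. Finally,
\[
2J\cdot x=r^2u_r^2+2kr\,uu_r-r^2|\n_\tau u|^2+\la u^2
=(Mu)^2-\big(r^2|\n_\tau u|^2-(\la-k^2)u^2\big).
\]
Thus $F(r)/r=\frac12\big(a_u(r)-b_u(r)\big)$, which is integrable by
\eqref{E1}. Lemma \ref{gauss} yields \eqref{pohoM}.
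\end{proof}

\subsection{Proofs of the lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{energy}]
\emph{Step 1. Test functions.} Let $u\in C_0^\infty(\Omega)$. For $N\ge2$, the
coordinate $\omega_N$ is positive on the upper unit hemisphere and satisfies
$-\Delta_{\mathbb S^{N-1}}\omega_N=(N-1)\omega_N$. So every test function $g$
on the hemisphere obeys
\begin{equation}\label{hemi}
\int\big(|\n_\tau g|^2-(N-1)g^2\big)
=\int\omega_N^2\,|\n_\tau(g/\omega_N)|^2\ge0 .
\end{equation}
Take $g(\omega)=u(r\omega)$. As $\la-k^2\le N^2/4-k^2=N-1$, we get $b_u\ge0$.
For $N=1$ this is immediate, since $\la-k^2\le0$. Now \eqref{split} with
$\chi=1$ gives \eqref{E1}, with equality.

By \eqref{ibp} with $\chi=r$, we have $\into u^2/r=-2\into uMu/r$. The
Cauchy--Schwarz inequality then gives
\[
\into\frac{u^2}{r}\,dx\le4\into\frac{(Mu)^2}{r}\,dx
=4\int_0^Rr\,a_u\,dr\le4R\,B_\la[u].
\]
Since $u_r^2\le2(Mu)^2/r^2+2k^2u^2/r^2$ and $\la+k^2\le N^2/2$,
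\[
\into r|\n u|^2dx\le\int_0^Rr(2a_u+b_u)\,dr+\frac{N^2}{2}\into\frac{u^2}{r}\,dx
\lesssim B_\la[u].
\]
This proves \eqref{E2} for $0\le\la\le N^2/4$. For $\la<0$ we use in addition
$|\la|\into u^2/r^2\le B_\la[u]$.

\emph{Step 2. Completion.} Let $(u_j)\subset C_0^\infty(\Omega)$ be a Cauchy
sequence for $B_\la$. By \eqref{E2} it converges to some $u$ in $L^2(\Omega)$,
and in $H^1$ away from the origin. If $u=0$, then
$(u_j,\varphi)_{H_\la}=(u_j,A_\la\varphi)\to0$ for every test function
$\varphi$, so the limit in $H_\la$ is zero as well. This gives the embedding.
For each $\rho>0$ we have $a_{u_j}\to a_u$ and $b_{u_j}\to b_u$ in
$L^1(\rho,R)$. Hence \eqref{E1} and \eqref{E2} hold for $u$ on $\{r>\rho\}$,
and we let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,1]$ and
$\theta=1$ on $[2,\infty)$. The divergence theorem for $\theta(r/\eps)J$ gives
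\[
\Big|\int_\Gamma\theta(r/\eps)J\cdot\nu\,d\sigma
-\into\theta(r/\eps)\dv J\,dx\Big|
=\Big|\int_\eps^{2\eps}\frac{\theta'(r/\eps)}{\eps}F(r)\,dr\Big|
\le2\|\theta'\|_\infty\int_\eps^{2\eps}\frac{|F(r)|}{r}\,dr .
\]
The right side tends to zero with $\eps$. On the left we pass to the limit by
monotone or dominated convergence.
\end{proof}

\section{Applications to controllability}\label{s3}

Throughout this section we assume \eqref{C1}.

\subsection{Well-posedness}

Let $X=H_\la\times L^2(\Omega)$. By the spectral theorem, the adjoint system
\begin{equation}\label{adj}
v_{tt}+A_\la v=0,\qquad (v,v_t)(0)=(v_0,v_1)\in X,
\end{equation}
defines a strongly continuous group of isometries of $X$. We denote the
conserved energy by $E=\frac12(\|v\|_{H_\la}^2+\|v_t\|^2)$. Data in the dense
subspace $D(A_\la)\times H_\la$ give \emph{regular} solutions, which belong to
$C(\rr;D(A_\la))\cap C^1(\rr;H_\la)\cap C^2(\rr;L^2(\Omega))$.

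Theorem \ref{hidden} below, which concerns only \eqref{adj}, defines
$|x|\p_\nu v\in L^2((0,T)\times\Gamma)$ for all data in $X$. Accordingly, we
call a control $h$ \emph{admissible} if $h/|x|\in L^2((0,T)\times\Gamma_0)$.
Such controls belong to $L^2((0,T)\times\Gamma_0)$, and we shall need no
others. Solutions of \eqref{wave} are understood by transposition \cite{L},
with $\langle\cdot,\cdot\rangle$ the pairing of $H_\la'$ and $H_\la$.

\begin{Def}
Let $(u_0,u_1)\in L^2(\Omega)\times H_\la'$ and let $h$ be admissible. A
solution of \eqref{wave} is a function
$u\in C([0,T];L^2(\Omega))\cap C^1([0,T];H_\la')$ such that
\begin{equation}\label{transp}
\langle u_t(s),v(s)\rangle-(u(s),v_t(s))
=L_s(v):=\langle u_1,v_0\rangle-(u_0,v_1)
-\int_0^s\!\!\int_{\Gamma_0}h\,\p_\nu v\,d\sigma dt
\end{equation}
for all $s\in[0,T]$ and all solutions $v$ of \eqref{adj}.
\end{Def}

There is exactly one solution, by the usual argument. By Theorem \ref{hidden},
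$s\mapsto L_s$ is continuous with values in $X'$. So \eqref{transp}, with an
unknown $z$ in place of $u_t$, determines a unique pair
$(u,z)\in C([0,T];L^2(\Omega)\times H_\la')$. Let $w$ solve \eqref{adj} with
data $(0,\varphi)$, where $\varphi\in C_0^\infty(\Omega)$. It is smooth in time
with values in $D(A_\la)$, and $(u(s),\varphi)=-L_s(w(\cdot-s))$. As $w(0)=0$,
the derivative in $s$ is $L_s(w_t(\cdot-s))=\langle z(s),\varphi\rangle$. Thus
$z=u_t$. By Duhamel's formula, $u$ also satisfies the time-integrated form of
\eqref{transp} used as the definition in \cite{C}.

\subsection{Controllability and main results}

\begin{Th}[Hidden regularity]\label{hidden}
For $T>0$, the map $(v_0,v_1)\mapsto|x|\p_\nu v$ extends continuously from
regular solutions to all data in $X$, and
\begin{align}
\int_0^T\!\!\int_\Gamma|x|^2(\p_\nu v)^2d\sigma dt&\lesssim(1+T)E,\label{hid}\\
\frac12\int_0^T\!\!\int_\Gamma(x\cdot\nu)(\p_\nu v)^2d\sigma dt
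&=TE+\Big[\Big(v_t,\,x\cdot\n v+\frac{N-1}{2}v\Big)\Big]_0^T.\label{mult}
\end{align}
\end{Th}

\begin{Th}[Observability inequality]\label{thobs}
For $T>2R$, every solution of \eqref{adj} satisfies \eqref{obsineq}.
\end{Th}

\begin{Th}[Controllability]\label{control}
Let $T>2R$. For any $(u_0,u_1)$ and $(\bar u_0,\bar u_1)$ in
$L^2(\Omega)\times H_\la'$, there is an admissible control
$h\in L^2((0,T)\times\Gamma_0)$ for which the solution of \eqref{wave}
satisfies $(u,u_t)(T)=(\bar u_0,\bar u_1)$.
\end{Th}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{hidden}]
Let $q=r^2n$ as before. By \eqref{E2}, the operators $q\cdot\n$ and $M$ are
bounded from $H_\la$ to $L^2(\Omega)$. Hence the identities
\begin{equation}\label{skew}
2(w,q\cdot\n w)=-\into w^2\dv q\,dx,\qquad (w,Mw)=-\|w\|^2
\end{equation}
extend from test functions to all $w\in H_\la$.

Let $v$ be regular. By \eqref{rellich}, and \eqref{skew} with $w=v_t$,
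\[
\int_\Gamma r^2(\p_\nu v)^2d\sigma\le2(v_{tt},q\cdot\n v)+CE
=2\frac{d}{dt}(v_t,q\cdot\n v)+\into v_t^2\dv q\,dx+CE .
\]
Since $|(v_t,q\cdot\n v)|\lesssim E$, integration in time gives \eqref{hid}.
Next, \eqref{pohoM}, \eqref{skew} and
$\frac{d}{dt}(v_t,v)=\|v_t\|^2-\|v\|_{H_\la}^2$ give
\[
\frac12\int_\Gamma(x\cdot\nu)(\p_\nu v)^2d\sigma=(v_{tt},Mv)
=\frac{d}{dt}(v_t,Mv)+\|v_t\|^2
=\frac{d}{dt}\big(v_t,Mv+\tfrac12v\big)+E ,
\]
which integrates to \eqref{mult}. Both statements extend to $X$ by density,
using \eqref{hid} and \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thobs}]
At every time, \eqref{skew} and \eqref{E1} give
\[
\big\|Mv+\tfrac12v\big\|^2=\|Mv\|^2-\tfrac34\|v\|^2
\le\int_0^Rr^2a_v\,dr\le R^2\|v\|_{H_\la}^2 .
\]
So $|(v_t,Mv+\frac12v)|\le RE$, and the right side of \eqref{mult} is at least
$(T-2R)E$. Since $x\cdot\nu<0$ on $\Gamma\setminus\Gamma_0$, inequality
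\eqref{obsineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Identify solutions of \eqref{adj} with their initial data. The bilinear form
\[
\Lambda(w,v)=\int_0^T\!\!\int_{\Gamma_0}(x\cdot\nu)\,\p_\nu w\,\p_\nu v\,d\sigma dt
\]
is bounded on $X$ by \eqref{tangent} and \eqref{hid}, and coercive by
\eqref{obsineq}. Hence there is $w$ such that, for all $v$,
\[
\Lambda(w,v)=\langle u_1,v_0\rangle-(u_0,v_1)
-\langle\bar u_1,v(T)\rangle+(\bar u_0,v_t(T)).
\]
The control $h=(x\cdot\nu)\p_\nu w$ is admissible, since
$|h|/|x|\lesssim|x||\p_\nu w|$. With this control, \eqref{transp} at $s=T$
reads
\[
\langle u_t(T)-\bar u_1,v(T)\rangle-(u(T)-\bar u_0,v_t(T))=0 .
\]
As $(v(T),v_t(T))$ ranges over all of $X$, the theorem follows.
\end{proof}

\begin{obs}\label{endpoint}
The observability statement in \cite{C} is printed with $T\ge2R$, although its
proof and the controllability theorem there require $T>2R$. The endpoint cannot
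be included in general. To see this we adapt the classical borderline example
for Kadec's $1/4$-theorem (see \cite{Y}).

Take $\Omega=(0,1)$, $\la=1/4$ and $T=2$. Let $j_n=(n-\frac14)\pi+O(1/n)$ be
the positive zeros of the Bessel function $J_0$, and let $\varphi_n$ be
$\sqrt x\,J_0(j_nx)$ normalized in $L^2$. These functions lie in $H_\la$,
because $B_\la[\sqrt x\,w]=\int_0^1xw_x^2\,dx$ for test functions and a point
has zero capacity in the plane. We have $A_\la\varphi_n=j_n^2\varphi_n$, and
\eqref{pohoM} gives $\varphi_n'(1)^2=2j_n^2$. Put
$\alpha_n=4^{-n}\binom{2n}{n}\sim(\pi n)^{-1/2}$ and $s=t-1$. The solutions
\[
v^m=\sum_{n=1}^m(-1)^n\alpha_n\cos(j_ns)\,\frac{\varphi_n(x)}{\varphi_n'(1)}
\]
have energy $\frac14\sum_{n=1}^m\alpha_n^2\to\infty$. Since
$\sum\alpha_n/n<\infty$,
\[
v^m_x(t,1)=\operatorname{Re}\Big(e^{-i\pi s/4}\sum_{n=0}^m\alpha_n(-e^{i\pi s})^n\Big)+O(1).
\]
For $|s|<1$ the full series sums to $(1+e^{i\pi s})^{-1/2}$, and the
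corresponding real part is the bounded function
$(\frac12\cos\frac{\pi s}{2})^{1/2}$. As $\alpha_n$ decreases, Abel summation
bounds the tail by $Cm^{-1/2}/(1-|s|)$. The partial sum is also $O(m^{1/2})$.
Thus
\[
|v_x^m(t,1)|\le C+C\min\{m^{1/2},\,m^{-1/2}/(1-|s|)\},
\]
which is bounded in $L^2(0,2)$ uniformly in $m$. So observability fails at
$T=2R$.
\end{obs}

\section{Open problems}\label{s4}

\noindent{\bf 1. Other control regions.} Our argument uses dilations centered
at the pole. It does not address the question, raised in \cite{C}, of control
from $\{x\in\Gamma:(x-x_0)\cdot\nu\ge0\}$ with $x_0\ne0$.

\medskip
\noindent{\bf 2. The limiting time.} The example in Remark \ref{endpoint} is
one-dimensional. We do not know for which domains and values of $\la$
observability holds at $T=2R$ when $N\ge2$.

\section{Appendix: weighted bounds for the full gradient}

\begin{proof}[Proof of Theorem \ref{weighted}]
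Let $\la=N^2/4$ and $v\in C_0^\infty(\Omega)$. Choose orthonormal coordinates
in which $\nu(0)=-e_N$.

\emph{Step 1. The angular part.} We claim that, for some $c=c(\Omega)$,
\begin{equation}\label{cap}
b_v(r)\ge-c\int_{S_r}\frac{v^2}{r}\,d\sigma .
\end{equation}
For $N=1$ we have $b_v=0$, so let $N\ge2$. As $\Omega$ is smooth and bounded,
$x_N>-\kappa|x|^2$ in $\Omega$ for some $\kappa>0$. If $\kappa r\le1/2$, then
$r^{-1}S_r$ lies in the spherical cap of angular radius
$\pi/2+\arcsin(\kappa r)$. Rescaling the polar angle maps this cap onto the
hemisphere and distorts the metric by a factor $1+O(r)$. So \eqref{hemi} gives
\[
\int_{S_r}|\n_\tau v|^2d\sigma\ge(N-1-cr)\int_{S_r}\frac{v^2}{r^2}\,d\sigma,
\]
which is \eqref{cap}. If $\kappa r>1/2$, the same inequality is trivial once
$c\ge2\kappa(N-1)$.

\emph{Step 2. The radial part.} Put $m=R^\eps-r^\eps\ge0$ and
$\delta=\min\{\eps,1\}$, and let $K>0$. Expanding
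$\into m\,(Mv+Kr^\delta v)^2r^{-2}dx\ge0$ and using \eqref{ibp}, we obtain
\[
\int_0^Rm\,a_v\,dr\ge
\into\Big(K\frac{(mr^\delta)'}{r}-K^2mr^{2\delta-2}\Big)v^2dx .
\]
Together with \eqref{cap}, and \eqref{split} for $\chi=m$, this gives
\[
R^\eps B_\la[v]-\into r^\eps|\n v|^2dx
=\int_0^Rm\,(a_v+b_v)\,dr-(\la+k\eps)\into r^{\eps-2}v^2dx
\ge\into W(r)v^2dx,
\]
where
\[
W=K\frac{(mr^\delta)'}{r}-K^2mr^{2\delta-2}-\frac{cm}{r}-(\la+k\eps)r^{\eps-2}.
\]
Now $\liminf_{r\to0}r^{2-\delta}W\ge(K\delta-c)R^\eps-|\la+k\eps|$, which is
positive for a large fixed $K$. Then $W$ is positive near $0$ and continuous on
$(0,R]$. It is therefore bounded below, which proves the theorem.
\end{proof}

\end{document}
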